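\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Which Bruhat graphs can be cubulated?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a Bruhat interval $[1,y]$ is spanned by a product of paths, then the Kazhdan--Lusztig polynomial $P_{x,y}$ equals $1$ for all $x\le y$. Bishop, Mili\'cevi\'c and Thomas asked when the converse holds. We answer this question for all Coxeter systems which are finite, affine, of rank three, or of large type. We first show that every cubulation restricts to every standard parabolic subgroup. In finite type, we then prove that an interval with trivial Kazhdan--Lusztig polynomials can be cubulated unless it contains a standard parabolic subgroup of type $E_6$, $F_4$ or $H_4$. This settles the remaining cases of a conjecture of Billey, Fan and Losonczy. Among irreducible affine systems, the converse holds exactly in types $\tilde A_n$, $\tilde C_2$ and $\tilde G_2$. It holds in every triangle group, and in large type the only obstruction is a pair of cycles in one component of a graph attached to $y$.
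\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system with $S$ finite, and let $y\in W$. A \emph{cubulation} of the Bruhat interval $[1,y]$ is a product of paths which spans its Hasse diagram; see Section~\ref{sec:cubulations}. The term is due to Bishop, Mili\'cevi\'c and Thomas~\cite{BMT}, and the same structure is known elsewhere as a \emph{Lehmer code}. It is shown in~\cite{BMT} that a cubulation forces $P_{x,y}=1$ for all $x\le y$. An element $y$ with the latter property is called \emph{rationally smooth}. The main question of~\cite{BMT} is when the converse holds. We say that $(W,S)$ has the \emph{cubulation property} if $[1,y]$ can be cubulated for every rationally smooth $y\in W$.

For finite groups the question is older. Gasharov~\cite{Gasharov} established the cubulation property in type $A$, and Billey~\cite{Billey} in type $B$. Billey, Fan and Losonczy~\cite{BFL} conjectured it for all finite Weyl groups. Bolognini and Sentinelli~\cite{BS} cubulated the whole group in types $D_n$ and $H_3$. On the other hand, computer searches show that the whole group cannot be cubulated in types $E_6$, $F_4$ and $H_4$~\cite{BMT}; type $F_4$ was treated independently in~\cite{SZ}. Gaetz and Gao~\cite{GG} then classified the intervals which can be cubulated in all finite types other than $E$. These works leave open, in particular, whether the groups $E_7$ and $E_8$ can be cubulated. Among infinite groups, the cubulation property is proved in~\cite{BMT} for types $\tilde A_1$ and $\tilde A_2$.

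Our starting point is a rigidity statement, which holds in every Coxeter system.

\begin{theoremx}\label{thm:restriction}
Let $y\in W$ and $J\subseteq S$. Every cubulation of $[1,y]$ restricts to a cubulation of $[1,y]\cap W_J$.
\end{theoremx}

The proof is short, but it shows at once that $E_7$ and $E_8$ cannot be cubulated. We prove that in finite type there are no obstructions beyond the three which were found by computer.

\begin{theoremx}\label{thm:finite}
Let $W$ be finite and let $y\in W$. Then $[1,y]$ can be cubulated if and only if $y$ is rationally smooth and $[1,y]$ contains no standard parabolic subgroup of type $E_6$, $F_4$ or $H_4$.
\end{theoremx}

The new case of Theorem~\ref{thm:finite} is type $E$. For infinite groups there are obstructions of a different kind, and they occur in most affine types.

\begin{theoremx}\label{thm:affine}
An irreducible affine Coxeter system has the cubulation property if and only if it is of type $\tilde A_n$ for some $n\geq1$, of type $\tilde C_2$, or of type $\tilde G_2$.
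\end{theoremx}

The last two types are instances of the following result, which also covers all hyperbolic triangle groups.

\begin{theoremx}\label{thm:rank3}
Every Coxeter system of rank at most three has the cubulation property.
\end{theoremx}

Finally, recall that $(W,S)$ is of \emph{large type} if $m_{st}\geq3$ for all distinct $s,t\in S$. In any Coxeter system, let $\Gamma_y$ be the graph on the support of $y$ in which $s$ and $t$ are joined when $st\neq ts$ and both $st$ and $ts$ lie in $[1,y]$.

\begin{theoremx}\label{thm:large}
Let $(W,S)$ be of large type and let $y\in W$. Then $[1,y]$ can be cubulated if and only if $y$ is rationally smooth and each component of $\Gamma_y$ contains at most one cycle.
\end{theoremx}

As in~\cite{Gasharov,Billey,GG}, our constructions start from Billey--Postnikov decompositions. We rely on the structure theorems for rationally smooth elements due to Richmond and Slofstra~\cite{RS14,RS16,RS17,RS18}, Billey and Crites~\cite{BC}, and Billey and Mitchell~\cite{BM}. The factors in these decompositions often cannot be cubulated separately, and most of our work goes into recombining them. For triangle groups with a right angle, we find the rationally smooth elements by a geometric argument. Our own arguments use no computer, but Theorems~\ref{thm:finite} and~\ref{thm:affine} depend on the computations of~\cite{BMT,GG}. We do not decide the cubulation property for all Coxeter systems; see Remark~\ref{rmk:open}.

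\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects background. Section~\ref{sec:obstructions} proves Theorem~\ref{thm:restriction} and derives the obstructions that we need. Theorem~\ref{thm:finite} is proved in Section~\ref{sec:finite}, and type $\tilde A_n$ is treated in Section~\ref{sec:affineA}. Theorems~\ref{thm:large}, \ref{thm:rank3} and~\ref{thm:affine} are then proved in Sections~\ref{sec:large}, \ref{sec:rank3} and~\ref{sec:affine}, respectively.

\section{Preliminaries}\label{sec:prelim}

Section~\ref{sec:coxeter} fixes notation, Section~\ref{sec:cubulations} defines cubulations, and Section~\ref{sec:products} recalls the factorizations from which we will build them.

\subsection{Coxeter systems and rational smoothness}\label{sec:coxeter}

Our general reference is~\cite{BB}. We write $\ell(w)$ for the length of $w$, $S(w)$ for its support, and $D_L(w)$ and $D_R(w)$ for its descent sets. For $J\subseteq S$, let $W^J$ and ${}^JW$ be the sets of minimal representatives for $W/W_J$ and $W_J\backslash W$. Put
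\[
W_J^K=W_J\cap W^K,\qquad {}^KW_J=W_J\cap{}^KW,\qquad [1,w]^J=[1,w]\cap W^J,\qquad {}^J[1,w]=[1,w]\cap{}^JW.
\]
If $W_J$ is finite, then $w_0(J)$ is its longest element. The \emph{Poincar\'e polynomial} of $y$ is $p_y=\sum_{x\le y}q^{\ell(x)}$, and $[d]_q=1+q+\dots+q^{d-1}$.

\begin{thm}[Carrell--Peterson~\cite{Carrell}, Elias--Williamson~\cite{EW}]\label{thm:CP}
An element $y$ is rationally smooth if and only if $p_y$ is palindromic. In this case $[1,y]$ contains exactly $\ell(y)$ reflections, and $y$ covers exactly $|S(y)|$ elements.
\end{thm}

\subsection{Cubulations}\label{sec:cubulations}

The \emph{cubical lattice} $\cC(k_1,\dots,k_N)$ is the set of $m\in\Z^N$ with $0\le m_i\le k_i$ for all $i$, ordered componentwise.

\begin{definition}[Cubulation]
A \emph{cubulation} of a subset $A\subseteq W$ is an order-preserving bijection $\phi$ from a cubical lattice onto $A$ such that $\ell(\phi(m))=m_1+\dots+m_N$. A \emph{chain} is a subset $\{x_0<x_1<\dots<x_k\}$ of $W$ with $\ell(x_i)=i$.
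\end{definition}

If $\cC(k_1,\dots,k_N)$ cubulates $[1,y]$, then $p_y=\prod_i[k_i+1]_q$, so $y$ is rationally smooth. Every interval $[1,y]$ in a group of rank at most two can be cubulated~\cite[Section 4.1]{BMT}.

\begin{rmk}
The condition on lengths says that edges of the lattice go to covering relations. This is the form in which cubulations are used and computed in~\cite[Sections 3.2 and 4.2]{BMT}, and it is how we understand Lehmer codes. It is not automatic for a spanning subgraph of the Bruhat graph: with edges of length three allowed, the Bruhat graph of $I_2(6)$ is spanned by $\cC(1,1,2)$.
\end{rmk}

\subsection{Reduced products}\label{sec:products}

For subsets of $W$, we write $A=A_1\cdot A_2\cdots A_k$, and call $A$ a \emph{reduced product}, if multiplication is a bijection $A_1\times\dots\times A_k\to A$ under which lengths add. By the subword property, a reduced product of sets which can be cubulated can itself be cubulated. Cubulations are also preserved by inversion.

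For $K\subseteq J\subseteq S$ we have $W^K=W^J\cdot W_J^K$. If $z$ is the shortest element of $W_IzW_J$ and $K=I\cap zJz^{-1}$, then
\begin{equation}\label{eq:double}
W_I\cap zW_Jz^{-1}=W_K\qquad\text{and}\qquad W_IzW_J=W_I^K\cdot\{z\}\cdot W_J;
\end{equation}
see~\cite[Section 2.3]{AB}.

\begin{lemma}\label{lem:typeA}
If $B\subseteq S$ is of type $A$ and $K\subseteq B$ is connected or empty, then $W_B^K$ is a reduced product of chains.
\end{lemma}

\begin{proof}
Choose connected sets $K=K_0\subset K_1\subset\dots\subset K_r=B$, each obtained from the previous one by adding a node. Each $W_{K_i}^{K_{i-1}}$ is a chain, and $W_B^K=W_{K_r}^{K_{r-1}}\cdots W_{K_1}^{K_0}$.
\end{proof}

A factorization $w=vu$ with $v\in W^J$ and $u\in W_J$ is a \emph{Billey--Postnikov (BP) decomposition} with respect to $J$ if $S(v)\cap J\subseteq D_L(u)$. In this case, by~\cite{BP,RS16},
\begin{equation}\label{eq:BP}
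[1,w]=[1,v]^J\cdot[1,u].
\end{equation}
We also use the mirror image of this statement.

\section{Obstructions to cubulation}\label{sec:obstructions}

In this section $(W,S)$ is arbitrary. We prove Theorem~\ref{thm:restriction}, and then give three ways in which a rationally smooth interval can fail to be cubulated.

\begin{proof}[Proof of Theorem~\ref{thm:restriction}]
We first note that an element $x\notin W_J$ covers at most one element of $W_J$. Indeed, fix a reduced word for $x$. Any element covered by $x$ has a reduced word obtained by deleting one letter. If that element lies in $W_J$, then the deleted letter is the only letter outside $J$.

Let $\phi\colon\cC\to[1,y]$ be a cubulation. Since $W_J$ is a lower set in Bruhat order, $O=\phi^{-1}(W_J)$ is a lower set of $\cC$. Let $m$ be a minimal element of $\cC\setminus O$. Each nonzero coordinate of $m$ gives a different element of $W_J$ covered by $\phi(m)$. So $m$ has only one nonzero coordinate. Hence $O$ is cut out by upper bounds on single coordinates. That is, $O=\cC(b_1,\dots,b_N)$ for some $b_i\geq0$.
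\end{proof}

\begin{corollary}\label{cor:obstructions}
Suppose that $[1,y]$ can be cubulated. Then:
\begin{enumerate}
\item $[1,y]$ contains no standard parabolic subgroup of type $E_6$, $F_4$ or $H_4$; and
\item each component of $\Gamma_y$ contains at most one cycle.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from Theorem~\ref{thm:restriction}, since these three groups cannot be cubulated~\cite[Section 4.2]{BMT}. For (2), let $J$ be the vertex set of a component with $n$ vertices and $e$ edges. Then $[1,y]\cap W_J$ has $n$ elements of length one and $\binom n2+e$ elements of length two. A cubical lattice with $n$ elements of rank one has at most $\binom n2+n$ elements of rank two. Hence $e\le n$.
\end{proof}

The third obstruction comes from gluing two longest elements. Recall that a finite Coxeter group has Poincar\'e polynomial $\prod_d[d]_q$, where $d$ runs through its degrees. The polynomials $[d]_q$ for $d\geq2$ are multiplicatively independent, since $[d]_q$ is the first of them to vanish at $e^{2\pi i/d}$.

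\begin{lemma}\label{lem:gluing}
Let $B,B'\subseteq S$ generate finite groups, and put $K=B\cap B'$. Suppose that some degree of $W_K$ is a degree of neither $W_B$ nor $W_{B'}$. Then $y=w_0(B)w_0(K)w_0(B')$ is rationally smooth, but $[1,y]$ cannot be cubulated.
\end{lemma}

\begin{proof}
The element $v=w_0(B)w_0(K)$ is the maximum of $W_B^K$, and $y=v\,w_0(B')$ is a BP decomposition with respect to $B'$. So $[1,y]=W_B^K\cdot W_{B'}$ and $p_y=p_{w_0(B)}\,p_{w_0(B')}/p_{w_0(K)}$. This polynomial is palindromic. Some $[d]_q$ occurs in it with a negative exponent, so it is not a product of the polynomials $[d]_q$.
\end{proof}

\section{Cubulations in finite type}\label{sec:finite}

This section proves Theorem~\ref{thm:finite}. In Section~\ref{sec:typeD} we cubulate the groups of type $D$, and the one gluing of two such groups which occurs in type $E$. Section~\ref{sec:staircase} reduces the general case to these.

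We number the nodes of $E_8$ so that $s_1,s_3,s_4,\dots,s_8$ is a path and $s_2$ is joined to $s_4$. We abbreviate $s_is_j\cdots$ to $s_{ij\cdots}$, and identify subsets of $S$ with sets of indices.

\subsection{Type $D$}\label{sec:typeD}

Let $D_n$ have generators $a,b,t_2,\dots,t_{n-1}$, where $a$ and $b$ are joined to $t_2$ and the $t_i$ form a path. Let $Q_n$ be the set of minimal representatives for $W(D_n)/W(D_{n-1})$, and define the chain
\[
Y_n=\{1,\ a,\ t_2a,\ \dots,\ t_{n-1}\cdots t_2a\}.
\]
The next lemma gives a version of the code of Bolognini and Sentinelli~\cite{BS} in the form that we need.

\begin{lemma}\label{lem:exchange}
For $n\geq3$ there is a chain $X_n$ such that $Q_n\cdot Y_{n-1}=Y_n\cdot X_n$. Hence $W(D_n)=Y_n\cdot X_n\cdots X_3\cdot\{1,b\}$.
\end{lemma}

\begin{proof}
Put $r=t_2\cdots t_{n-1}$, and let $R$ be the chain of suffixes of $r$. Then $Q_n$ is the disjoint union of $R\cup\{ar\}$ and $Y_n\,br$. Both $(R\cup\{ar\})\cdot Y_{n-1}$ and $Y_n\cdot R$ are the set of minimal representatives for
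\[
\langle a,t_2,\dots,t_{n-1}\rangle/\langle t_2,\dots,t_{n-2}\rangle.
\]
So we may take $X_n=R\cup br\,Y_{n-1}$, which is a chain. The last statement follows by induction from $W(D_2)=Y_2\cdot\{1,b\}$.
\end{proof}

To apply Lemma~\ref{lem:exchange} on both sides at once, we need a factorization of $W(D_4)$ with suitable first and last factors.

\begin{lemma}\label{lem:D4}
The group generated by $s_2,s_3,s_4,s_5$ is the reduced product $L\cdot M\cdot\{1,s_5\}\cdot L'$ of chains, where
\[
L=\{1,s_2,s_{42},s_{342}\},\quad M=\{1,s_4,s_{54},s_{542},s_{3542},s_{43542}\},\quad L'=\{1,s_3,s_{34},s_{345}\}.
\]
\end{lemma}

\begin{proof}
Let $I=\{2,3,4\}$ and $J=\{3,4,5\}$. Then $L=W_I^{\{3,4\}}$ and $W_J=\{1,s_4,s_{54}\}\cdot\{1,s_5\}\cdot L'$. By~\eqref{eq:double},
\[
W_IW_J=L\cdot\{1,s_4,s_{54}\}\cdot\{1,s_5\}\cdot L'.
\]
The element $g=s_{542}$ is shortest in its double coset. It satisfies $gs_4=s_2g$ and $gs_5=s_4g$, and it does not commute with $s_3$. Using~\eqref{eq:double} and moving $\{1,s_4,s_{54}\}$ past $g$, we get
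\[
W_IgW_J=W_I^{\{2,4\}}\cdot\{1,s_2,s_{42}\}\cdot\{g\}\cdot\{1,s_5\}\cdot L'.
\]
The first two factors multiply to $W_I^{\{4\}}=L\cdot\{1,s_3,s_{43}\}$. Each of the two double cosets has $96$ elements, so they exhaust the group. Their union is the stated product.
\end{proof}

\begin{corollary}\label{cor:twoD}
Let $B=\{1,\dots,5\}$, $K=\{2,\dots,5\}$ and $B'=\{2,\dots,k+1\}$, where $5\le k\le7$. Then $W_B^K\cdot W_{B'}$ is a reduced product of chains.
\end{corollary}

\begin{proof}
View $B$ as $D_5$ with $(a,b,t_2,t_3,t_4)=(s_2,s_5,s_4,s_3,s_1)$. Then $Y_4=L$, so $W_B^K\cdot L$ is a reduced product of two chains by Lemma~\ref{lem:exchange}.

Next view $B'$ as $D_k$ with $(a,b,t_2,t_3,\dots)=(s_3,s_2,s_4,s_5,\dots)$. In this labeling $L'=Y_4^{-1}$ and $W_{B'}=W_K\cdot Q_5^{-1}\cdots Q_k^{-1}$. Lemma~\ref{lem:exchange} gives
\[
L'\cdot Q_5^{-1}\cdots Q_k^{-1}=X_5^{-1}\cdots X_k^{-1}\cdot Y_k^{-1}.
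\]
Now substitute the factorization of $W_K$ from Lemma~\ref{lem:D4}.
\end{proof}

\subsection{Staircase diagrams}\label{sec:staircase}

A \emph{staircase diagram} is a partially ordered set $\cD$ of connected subsets of $S$, called \emph{blocks}, with the following properties. We write $\cD_s$ for the set of blocks containing $s$.
\begin{enumerate}
\item[(S1)] If $B$ covers $B'$, then $B\cup B'$ is connected.
\item[(S2)] Each $\cD_s$ is totally ordered.
\item[(S3)] If $s$ and $t$ are adjacent, then $\cD_s\cup\cD_t$ is totally ordered, and $\cD_s$ and $\cD_t$ are intervals in it.
\item[(S4)] Each block is the minimum of some $\cD_s$ and the maximum of some $\cD_{t}$.
\end{enumerate}
By (S2) and (S4), no block contains another.

\begin{thm}[Richmond--Slofstra~\cite{RS17}]\label{thm:staircase}
Let $W$ be finite and simply laced. There is a bijection $\Lambda$ from staircase diagrams to rationally smooth elements, with $\Lambda(\emptyset)=1$ and the following properties.
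\begin{enumerate}
\item Reversing the order of $\cD$ inverts $\Lambda(\cD)$.
\item Let $B$ be a maximal block of $\cD$, let $J$ be the union of the other blocks, and put $K=B\cap J$. Then $\cD\setminus\{B\}$ is a staircase diagram, and the factors $w_0(B)w_0(K)$ and $\Lambda(\cD\setminus\{B\})$ form a BP decomposition of $\Lambda(\cD)$ with respect to $J$.
\end{enumerate}
\end{thm}

In the situation of (2), formula~\eqref{eq:BP} reads
\begin{equation}\label{eq:peel}
[1,\Lambda(\cD)]=W_B^K\cdot[1,\Lambda(\cD\setminus\{B\})].
\end{equation}
Since $K\subseteq D_L(\Lambda(\cD\setminus\{B\}))$, it follows by induction that $[1,\Lambda(\cD)]$ contains $W_B$ for every block $B$.

\begin{prop}\label{prop:typeE}
Let $W$ be of type $E_6$, $E_7$ or $E_8$, and let $\cD$ be a staircase diagram with no block of type $E$. Then $[1,\Lambda(\cD)]$ is a reduced product of chains.
\end{prop}

\begin{proof}
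We induct on the number of blocks. Call a block \emph{removable} if it is of type $A$, it is maximal or minimal in $\cD$, and its intersection with the union of the other blocks is connected or empty. If there is a removable block, then we may assume that it is maximal, after reversing $\cD$ if necessary. We are then done by~\eqref{eq:peel} and Lemma~\ref{lem:typeA}.

Suppose that some block avoids the branch node $s_4$. Such blocks are segments of the three arms. Choose one, say $B$, whose inner endpoint $t$ is as far as possible from $s_4$. Let $t'$ be the neighbor of $t$ in the direction of $s_4$. If $B'\neq B$ is a block with $B\cup B'$ connected, then $t'\in B'$. For otherwise $B'$ would also have inner endpoint $t$, and the two blocks would be nested. In particular $\cD_t\cup\cD_{t'}=\cD_{t'}\sqcup\{B\}$. By (S3), $B$ lies above all of $\cD_{t'}$ or below all of it, so by (S1) it is maximal or minimal in $\cD$. The other blocks meet $B$ in initial segments. Hence $B$ is removable.

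We may therefore assume that $\cD$ is nonempty and that every block contains $s_4$. Then $\cD$ is totally ordered, and every union of blocks is connected. If the top or bottom block is of type $A$, then it is removable. Otherwise both contain $\{2,3,4,5\}$, and by (S3) so does every block. The only such subsets not of type $E$ are $\{1,\dots,5\}$ and the nested sets $\{2,\dots,k+1\}$. So either $\cD$ is a single block of type $D$, and Lemma~\ref{lem:exchange} applies, or it consists of the two blocks in Corollary~\ref{cor:twoD}. In the latter case we may assume that $\{1,\dots,5\}$ is on top, and we conclude by~\eqref{eq:peel} and that corollary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The conditions are necessary by Corollary~\ref{cor:obstructions}(1). For sufficiency we may assume that $W$ is irreducible. In type $E$, write $y=\Lambda(\cD)$. A block of type $E$ would give a subgroup of type $E_6$ inside $[1,y]$, so Proposition~\ref{prop:typeE} applies. In the other types, \cite[Theorem 1.8]{GG} says that every rationally smooth interval can be cubulated, except for the whole group in types $F_4$ and $H_4$.
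\end{proof}

\section{Construction of cubulations in affine type $A$}\label{sec:affineA}

In this section $W$ is of type $\tilde A_{n-1}$ with $n\geq3$, and the generators $s_i$ are indexed modulo $n$. We prove the following.

\begin{thm}\label{thm:affineA}
The system $(W,S)$ has the cubulation property.
\end{thm}

If $S(y)\neq S$, then $y$ lies in a finite group of type $A$. For the other elements we use the following classification. Its two cases are treated in Sections~\ref{sec:smoothA} and~\ref{sec:spiral}.

\begin{thm}[Billey--Crites~\cite{BC}, Richmond--Slofstra~\cite{RS16,RS18}]\label{thm:BC}
Let $y\in W$ be rationally smooth with $S(y)=S$. Up to inversion and diagram automorphisms, one of the following holds.
\begin{enumerate}
\item There is a BP decomposition $y=vu$ with respect to some $S\setminus\{s\}$, where $u$ is rationally smooth and $v$ is the maximum of $W_B^{B\setminus\{s\}}$ for a connected set $B\subsetneq S$ containing $s$.
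\item The element $y$ is a \emph{twisted spiral} $s_{k(n-1)-1}\cdots s_1s_0\,w_0(S\setminus\{s_0\})$, where $k\geq2$.
\end{enumerate}
\end{thm}

\subsection{Grassmannian bundles}\label{sec:smoothA}

In case (1), the factor $[1,v]^{S\setminus\{s\}}$ usually cannot be cubulated. We will enlarge it by a subgroup taken from $[1,u]$. This requires a relative form of Gasharov's theorem; compare the codes for parabolic quotients in~\cite{GG}.

\begin{lemma}\label{lem:relative}
Let $u$ be rationally smooth in the group of type $A_m$ generated by the path $t_1,\dots,t_m$. Suppose that $K=\{t_1,\dots,t_k\}\subseteq D_L(u)$, where $0\le k\le m$. Then ${}^K[1,u]$ is a reduced product of chains.
\end{lemma}

\begin{proof}
We induct on $m$. If $k=m$ then ${}^K[1,u]=\{1\}$, so let $k<m$. By~\cite{Gasharov}, either $u^{-1}$ or $u$ has a BP decomposition with respect to $J=\{t_1,\dots,t_{m-1}\}$, whose factor in $W_J$ is rationally smooth.

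In the first case $[1,u]=[1,u']\cdot C$, where $u'\in W_J$ and $C\subseteq{}^JW$ is a chain. Then $K\subseteq D_L(u')$ and ${}^K[1,u]={}^K[1,u']\cdot C$, so induction applies.

Otherwise $u=t_j\cdots t_m\,u'$ with $j\le m$, and $[1,u]=C\cdot[1,u']$, where $C$ is the chain of suffixes of $t_j\cdots t_m$. The BP condition implies that $t_j,\dots,t_m\in D_L(u)$. If $j\le k+1$, then $u$ is the longest element, which falls under the first case. So $j>k+1$, and $C$ commutes with $W_K$. Then $K\subseteq D_L(u')$ and ${}^K[1,u]=C\cdot{}^K[1,u']$, and induction applies again.
\end{proof}

\begin{prop}\label{prop:smoothA}
In case (1) of Theorem~\ref{thm:BC}, the interval $[1,y]$ is a reduced product of chains.
\end{prop}

\begin{proof}
The set $B\setminus\{s\}$ is the union of two commuting segments $K$ and $K'$, either of which may be empty. Both lie in $D_L(u)$, and $K$ is an end segment of the path $S\setminus\{s\}$. Hence
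\[
[1,y]=W_B^{K\cup K'}\cdot W_K\cdot{}^K[1,u]=W_B^{K'}\cdot{}^K[1,u].
\]
Now apply Lemmas~\ref{lem:typeA} and~\ref{lem:relative}.
\end{proof}

\subsection{Twisted spirals}\label{sec:spiral}

Consider the bijections $f$ of $\Z$ with $f(i+n)=f(i)+n$, and let $\pi(i)=i+1$. The group $W$ consists of those with $\sum_{i=1}^n(f(i)-i)=0$. We transport length and Bruhat order from $W$ to $\pi^kW$ by left multiplication. The \emph{window} of $f$ is $[f(1),\dots,f(n)]$. By~\cite[Proposition 8.3.1]{BB},
\begin{equation}\label{eq:length}
\ell(f)=\#\{\text{inversions of the window}\}+\sum_{c<c'}\Bigl\lfloor\frac{c'-c}{n}\Bigr\rfloor,
\end{equation}
where the sum is over pairs of entries of the window. Let $\Omega_k$ be the set of $f\in\pi^kW$ which send positive integers to positive integers. This is a lower set, because exchanging two values $f(i)>f(j)$ with $i<j$, together with their translates, preserves the condition.

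\begin{prop}\label{prop:spiral}
The set $\pi^{-k}\Omega_k$ is cubulated by $\cC(n-1,k,k+1,\dots,k+n-2)$. It is the interval below the twisted spiral in case (2) of Theorem~\ref{thm:BC}.
\end{prop}

For $n=3$, this is the lattice found in~\cite[Section 6]{BMT}.

\begin{proof}
We first encode $f\in\Omega_k$ by a word. Call a positive integer $p$ \emph{marked} if $p\le f(i)$ and $p\equiv f(i)\pmod n$ for some $1\le i\le n$. There are $n+k$ marked integers $p_1<\dots<p_{n+k}$. Put $\omega_j=i$ if $p_j=f(i)$ with $1\le i\le n$, and $\omega_j=0$ if $p_j$ is not in the window. The word $\omega$ contains each of $1,\dots,n$ once, it contains $k$ zeros, and its last letter is nonzero.

Call a residue class \emph{open at step $j$} if it contains no $p_h$ with $h<j$ and $\omega_h\neq0$. Then $p_1=1$, and $p_j$ is the least integer greater than $p_{j-1}$ whose class is open at step $j$. This rule inverts the encoding, so $f\mapsto\omega$ is a bijection onto the set of all such words.

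In~\eqref{eq:length}, the term $\lfloor(c'-c)/n\rfloor$ counts the marked integers between $c$ and $c'$ in the class of $c'$. So the sum counts the pairs in which a nonzero letter of $\omega$ precedes a zero. Hence $\ell(f)$ is the number of inversions of $\omega$.

Next we assign coordinates to $\omega$. Let $m_0=n-\omega_{n+k}$, and let $\omega'$ be $\omega$ without its last letter. For $1\le i<n$, take the $i$th smallest nonzero letter of $\omega'$, and let $m_i$ be the number of smaller letters to its right in $\omega'$. This is a bijection onto the stated cubical lattice, and $\sum_im_i=\ell(f)$. It remains to see that raising one coordinate by $1$ multiplies $f$ by a reflection.

Raising $m_0$ exchanges two nonzero letters. Raising $m_i$ exchanges a letter of $\omega'$ with the nearest smaller letter to its left. An exchange of two nonzero letters exchanges two entries of the window, and so is multiplication by a reflection. The remaining case is the exchange of $\omega_j=0$ with $\omega_{j'}\neq0$, where $j<j'<n+k$ and all letters in between are nonzero.

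In this case at least $j'-j+1$ classes are open at step $j$, since the last letter is nonzero. So $p_j,\dots,p_{j'}$ are the same for both words, and they lie in distinct classes. After step $j'$, the class of $p_j$ is open for the old word and the class of $p_{j'}$ is open for the new one. The other open classes agree, and none of them contains an integer between $p_j$ and $p_{j'}$. The later terms for the new word are therefore obtained by replacing each $p_j+hn$ with $p_{j'}+hn$. So the new permutation is $\rho f$, where $\rho$ is the reflection exchanging $p_j$ and $p_{j'}$. This proves the first statement.

In particular the lower set $\Omega_k$ has a maximum. Its word is $n\,(n-1)\cdots2\,0\cdots0\,1$, and its window is $[n+kn,n-1,\dots,1]$. This is $\tau^kw_0(S\setminus\{s_0\})$, where $\tau=[1,\dots,n-1,2n]=\pi s_{n-2}\cdots s_1s_0$. Since $\pi^{-1}s_i\pi=s_{i-1}$, we have $\pi^{-k}\tau^k=s_{k(n-1)-1}\cdots s_1s_0$, as required.
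\end{proof}

Theorem~\ref{thm:affineA} follows from Theorem~\ref{thm:BC} and Propositions~\ref{prop:smoothA} and~\ref{prop:spiral}.

\section{Cubulations in large type}\label{sec:large}

In this section $(W,S)$ is of large type, and we prove Theorem~\ref{thm:large}. A \emph{Grassmannian factorization} of $w$ is a factorization $w=uv$ with $S(u)=J$, $v\in{}^JW$ and $S(w)=J\sqcup\{t\}$. By factoring $u$ in turn, we obtain a \emph{complete} Grassmannian factorization $w=v_1\cdots v_n$.

\begin{thm}[Richmond--Slofstra {\cite[Section 3]{RS14}}]\label{thm:RSlarge}
Let $w$ be rationally smooth, with Grassmannian factorization $w=uv$ as above. Then $u$ is rationally smooth, $S(v)\cap J\subseteq D_R(u)$, and $[1,w]=[1,u]\cdot{}^J[1,v]$. One of the following holds.
\begin{enumerate}
\item We have $|S(v)|\le2$, and ${}^J[1,v]$ is a chain.
\item We have $S(v)=\{r,s,t\}$ with $m_{rt}=3$ and $m=m_{st}<\infty$. The element $v$ is $tr$ times the alternating word $stst\cdots$ of length $m-1$, and ${}^J[1,v]$ has $2m$ elements.
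\item The set $S(v)$ is of type $\tilde A_2$, and ${}^J[1,v]$ is rank-symmetric.
\end{enumerate}
Moreover, if a factor $v_j$ with $j\geq2$ in a complete Grassmannian factorization is a single generator, then $v_1\cdots v_{j-1}$ and $v_j\cdots v_n$ have disjoint supports.
\end{thm}

In this situation, $\Gamma_w$ is obtained from $\Gamma_u$ by adding the vertex $t$ and joining it to the elements of $S(v)\cap J$. In cases (2) and (3), these two elements are right descents of $u$, so they are already joined in $\Gamma_u$, and a triangle is created.

\begin{lemma}\label{lem:triangle}
In cases (2) and (3), put $K=S(v)\cap J$. Then $W_K\cdot{}^J[1,v]$ can be cubulated.
\end{lemma}

\begin{proof}
In case (3) this set is the rank-symmetric interval $[1,w_0(K)v]$ in type $\tilde A_2$, so Theorem~\ref{thm:affineA} applies. In case (2), let $A={}^{\{s\}}W_{\{s,t\}}$ and $A'={}^{\{t\}}W_{\{s,t\}}$. These are chains with $m$ elements. The set ${}^J[1,v]$ contains $A\sqcup tr A'$, and so is equal to it. Now $W_K=W_K^{\{s\}}\cdot\{1,s\}$ and $\{1,s\}\cdot A=\{1,t\}\cdot A'$. Hence
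\[
W_K\cdot{}^J[1,v]=W_K^{\{s\}}\cdot\{1,t,tr,str\}\cdot A',
\]
which is a reduced product of three chains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
The conditions are necessary by Corollary~\ref{cor:obstructions}(2). Suppose that $y$ satisfies them; we induct on $|S(y)|$. If $\Gamma_y$ is disconnected, then some factor $v_j$ with $j\geq2$ is a single generator. So $[1,y]=[1,y']\cdot[1,y'']$, where $y'$ and $y''$ are nontrivial and have disjoint supports. Both satisfy the conditions, and induction applies.

Now let $\Gamma_y$ be connected, and take a Grassmannian factorization $y=uv$. In case (1) of Theorem~\ref{thm:RSlarge} we are done by induction. In the other cases, the vertex $t$ lies on the only cycle of $\Gamma_y$, so $\Gamma_u$ is a tree. The set $K=S(v)\cap J$ lies in $D_L(u^{-1})$. Thus $u^{-1}$ has a complete Grassmannian factorization whose first two factors multiply to $w_0(K)$: at each later step, adjoin a left descent of the part which remains. Since $\Gamma_{u^{-1}}=\Gamma_u$ has no triangle, all of these steps fall under case (1). Inverting, we get $[1,u]=P\cdot W_K$, where $P$ is a reduced product of chains. So $[1,y]=P\cdot W_K\cdot{}^J[1,v]$, and Lemma~\ref{lem:triangle} completes the proof.
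\end{proof}

\section{Cubulations in rank three}\label{sec:rank3}

This section proves Theorem~\ref{thm:rank3}. Reducible systems of rank three are products of systems of smaller rank. Finite systems are covered by Theorem~\ref{thm:finite}. Systems of large type are covered by Theorem~\ref{thm:large}, since a graph with three vertices has at most one cycle. So we may assume that $W$ is infinite and $S=\{r,s,t\}$, where
\[
m_{rt}=2\qquad\text{and}\qquad m=m_{rs}\ \geq\ m'=m_{st}\ \geq\ 3.
\]
Fix a rationally smooth element $w$ with $S(w)=S$. Replacing an infinite label by a sufficiently large integer does not change the poset $[1,w]$, so we may also assume that $m<\infty$.

In Section~\ref{sec:wall} we show that $w$ lies along a short segment of a wall. In Section~\ref{sec:count} we then treat the possible segments by counting reflections.

\subsection{Reduction to a segment of a wall}\label{sec:wall}

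The group $W$ acts on the Euclidean or hyperbolic plane, and we identify its elements with triangular chambers. A vertex has \emph{order} $n$ if $n$ walls pass through it. The \emph{inversions} of $w$ are the roots of the walls separating $1$ from $w$. We view them as functions on the plane, with signs chosen to be positive on $w$. A wall is \emph{covering} if reflection in it sends $w$ to an element covered by $w$. Every inversion is a nonnegative combination of the inversions belonging to covering walls~\cite{Dyer,DH}. By Theorem~\ref{thm:CP}, there are exactly three covering walls.

Let $J_0$ and $J_1$ consist of the first two and the last two letters of a reduced word for $w$. Let $V_0$ be the vertex of $1$ fixed by $W_{J_0}$, and let $V_1$ be the vertex of $w$ fixed by $wW_{J_1}w^{-1}$. These vertices are distinct, since $S(w)=S$. The left $W_{J_0}$-factor of $w$ has length at least two, so it covers two elements. These give two covering walls through $V_0$. Similarly there are two through $V_1$. Hence one covering wall $H$ contains both $V_0$ and $V_1$, and the other two are walls $H_0\ni V_0$ and $H_1\ni V_1$.

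Let $z$ be the shortest element of $W_{J_0}wW_{J_1}$. Since $H$ contains both vertices and separates $1$ from $w$, formula~\eqref{eq:double} gives a reduced factorization
\begin{equation}\label{eq:normal}
w=x_0\,a\,z\,x_1,\qquad a\in J_0,\quad b=z^{-1}az\in J_1,\quad x_0\in W_{J_0}^{\{a\}},\quad x_1\in{}^{\{b\}}W_{J_1}.
\end{equation}
A word for $z$ is read off from the gallery running alongside the segment $V_0V_1$: each interior vertex of order $n$ contributes an alternating word of length $n-1$. Put $k_i=\ell(x_i)+1\geq2$. This is the number of inversions whose walls pass through $V_i$. We call $V_i$ \emph{full} if $k_i$ is equal to its order. Inverting $w$ exchanges the two ends.

\begin{lemma}\label{lem:convex}
Suppose that an interior vertex of $V_0V_1$ has order at least $4$. If $W$ is affine, then one of the ends is full and of order $m$. If $W$ is hyperbolic, then the vertices of the segment have orders $m,4,m$, and both ends are full.
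\end{lemma}

\begin{proof}
Parametrize $H$ by arc length $\tau$, increasing from $V_0$ to $V_1$. Let $\eta$ be the unit inversion belonging to $H$. Let $e(\tau)$ be the unit linear function which vanishes on the perpendicular to $H$ at $\tau$ and increases along $H$. Then $e''=0$ in the Euclidean case and $e''=e$ in the hyperbolic case.

The inversion belonging to $H_i$ is a positive multiple of $e(V_i)-c_i\eta$ for some real $c_i$. If $V_i$ has order $n_i$, then $c_i\le\cot(\pi/n_i)$, with equality exactly when $V_i$ is full. Let $f$ solve the same differential equation as $e$, with $f(V_i)=c_i$. Then $e(\tau)-f(\tau)\eta$ lies in the span of these two inversions for all $\tau$.

All walls other than $H$ through an interior vertex $V$ separate $V_0$ from $V_1$. So if $V$ has order $n$, then $e(V)-\cot(\pi/n)\eta$ is a positive multiple of an inversion. Write it in terms of the three covering inversions. The coefficient of $\eta$ is nonnegative, which says that
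\begin{equation}\label{eq:ineq}
f(V)\geq\cot(\pi/n).
\end{equation}

If $W$ is affine, then an order $n\geq4$ is equal to $m$. Since $f$ is an affine function, some $c_i\geq\cot(\pi/m)$, and the claim follows.

Let $W$ be hyperbolic. Then $f$ is strictly convex where it is positive, so $f(V)<\max(c_0,c_1)$ whenever $f(V)>0$. Hence no interior vertex has order $m$, we have $4\le m'<m$, and some end, say $V_0$, has order $m$. Along a wall, a vertex of order $2$ has two neighbors of the same order. So the first interior vertex $V$ has order $m'$. Its distance $d$ from $V_0$ is the hypotenuse of a chamber, and therefore $\cosh d=\cot(\pi/m)\cot(\pi/m')$. By~\eqref{eq:ineq},
\[
f'(V)\sinh d=f(V)\cosh d-c_0\geq\cot(\pi/m)\bigl(\cot^2(\pi/m')-1\bigr)\geq0.
\]
Thus $f'>0$ beyond $V$, so $c_1>\cot(\pi/m')$ and $V_1$ has order $m$ as well. By symmetry, $f'\le0$ at the last interior vertex. So $V$ is the only interior vertex, and $f'(V)=0$. Equality in the displayed estimate, and in its mirror image, forces $m'=4$ and both ends to be full.
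\end{proof}

\subsection{Counting reflections}\label{sec:count}

By Theorem~\ref{thm:CP}, we can discard any candidate for $w$ which lies above more than $\ell(w)$ reflections. We will find reflections as subwords, using two observations about a pair $J\subset S$.

First, if the word for $w$ has an alternating subword of length $h$ in the letters $J$, then at least $\min(h,|W_J|/2)$ reflections of $W_J$ lie below $w$. Second, let $\rho\notin W_J$ be a reflection whose root is orthogonal to the root of $a\in J$, but not to the other simple root of $J$. Then the reflections $x\rho x^{-1}$, for $x\in W_J^{\{a\}}$, are distinct. We call them the \emph{family} of $\rho$. In the standard geometric representation, their roots all have the same coefficient on the third simple root.

For $J=\{r,s\}$, the second observation applies to $\rho=t$ with $a=r$. It applies with $a=s$ to $\rho=tst$ if $m'=4$, and to $\rho=tsrst$ if $m'=3$, in which case $m\geq6$. The coefficients of $\alpha_t$ are $1$, $\sqrt2$ and $2\cos(\pi/m)$, respectively. So the last two families are disjoint from the first.

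\begin{proof}[Proof of Theorem~\ref{thm:rank3}]
We distinguish cases according to the interior vertices of $V_0V_1$.

\emph{Case 1: there are none.} Then $z=1$ and $J_0\cap J_1=\{a\}$. So $w=x_0(ax_1)$ is a BP decomposition with respect to $J_1$. The set $[1,x_0]^{J_1}$ is a chain and $ax_1$ is dihedral, so $[1,w]$ can be cubulated.

\emph{Case 2: the largest order is $2$.} There is then one interior vertex, and we have $\{a,z\}=\{r,t\}$ and $J_0=J_1=\{a,s\}$. Let $n$ be the order of $V_0$. The word $x_0ax_1$ is alternating of length $k_0+k_1-1$, and $w$ lies above $\min(k_0,k_1)$ members of the family of $z$. Hence
\[
\min(n,k_0+k_1-1)+\min(k_0,k_1)\le\ell(w)=k_0+k_1.
\]
This forces $\max(k_0,k_1)=n$. Up to inversion, $w=w_0(J_0)\,zx_1$. So $[1,w]$ is the reduced product of $W_{J_0}$ and the chain of prefixes of $zx_1$.

\emph{Case 3: the largest order is $3$.} Here $m'=3$, and the segment is part of one whose vertices have orders $m,3,2,3,m$. Up to inversion, $V_0$ has order $m$. Let $X=x_0a$, an alternating word in $r$ and $s$ of length $k_0$ which ends in $s$. By~\eqref{eq:normal}, either $w=Xv$ with $v\in\{tsr,\,tsrs,\,tsrst\}$, or $V_1$ has order $m$ and $w=X\,tsrst\,x_1$.

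If $w=Xv$ and $k_0=m$, then $[1,w]$ is the reduced product of $W_{\{r,s\}}$ and the chain of prefixes of $v$. Suppose instead that $k_0<m$. Counting reflections in $W_{\{r,s\}}$ and in the family of $t$, we find at least $(k_0+1)+3$ below $Xtsr$, and at least
\[
\min(m,k_0+2)+\min(4,k_0+1)\geq k_0+5
\]
below $Xtsrs$. Below $Xtsrst$ there is also the reflection $tsrst$. In each case the count exceeds the length, so these elements do not occur.

Now let $w=X\,tsrst\,x_1$, which has length $k_0+k_1+4$. We may assume that $k_0\geq k_1$. The word $x_1$ begins with $r$, so $Xtsrsr$ is a subword. It gives at least $k_0+5$ reflections in $W_{\{r,s\}}$ and the family of $t$. For $k_0<m$ this was just shown, and for $k_0=m$ the two counts are $m$ and at least $5$. The family of $tsrst$ gives $k_1$ more. The total exceeds $\ell(w)$, so this element does not occur either.

\emph{Case 4: some order is at least $4$.} We apply Lemma~\ref{lem:convex}. If $W$ is hyperbolic, then $w=w_0(\{r,s\})\,tst\,x_1$ has length $2m+2$. It lies above all $m$ reflections of $W_{\{r,s\}}$, and above the whole families of $t$ and $tst$. Since $3m>2m+2$, this element does not occur.

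If $W$ is affine, then up to inversion $w=v\,w_0(J)$, where $W_J$ is the finite Weyl group and $v\in W^J$. By~\eqref{eq:BP}, the set $[1,v]^J$ is rank-symmetric. Billey and Mitchell~\cite{BM} proved that, outside types $A$ and $B_3$, such a set is a chain or is of the form $W_I^{I\cap J}$ with $I\subsetneq S$. In rank three the latter sets are chains too. So $[1,w]=[1,v]^J\cdot W_J$ can be cubulated.
\end{proof}

\section{The remaining affine types}\label{sec:affine}

We now prove Theorem~\ref{thm:affine}. The only affine type not reached by the earlier sections is $\tilde B_3$. For this type we use the exceptional element found by Billey and Mitchell~\cite{BM}.

\begin{lemma}\label{lem:B3}
The system of type $\tilde B_3$ does not have the cubulation property.
\end{lemma}

\begin{proof}
Let $s_1$ and $s_2$ exchange adjacent coordinates of $\Z^3$, let $s_3$ negate the last coordinate, and let $s_0(x_1,x_2,x_3)=(1-x_2,1-x_1,x_3)$. For $J=\{s_1,s_2,s_3\}$, identify $W^J$ with the orbit of the origin. Let $v=s_3s_2s_0s_3s_2s_1s_3s_2s_0$.

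Start from the origin, and for each letter of $v$, from right to left, adjoin the images of the points found so far. This produces $[1,v]^J$. Writing $\bar1$ for $-1$ and lengths as subscripts, its points are
\[
000_0,\ 110_1,\ 101_2,\ 10\bar1_3,\ 011_3,\ 01\bar1_4,\ 1\bar10_4,\ 0\bar11_5,\ 0\bar1\bar1_6,\ 200_5,\ 211_6,\ 21\bar1_7,\ 2\bar11_8,\ 2\bar1\bar1_9.
\]
Their generating function is $(1+q^3)[7]_q$. So $y=v\,w_0(J)$ has Poincar\'e polynomial $[2]_q[4]_q[6]_q^2[7]_q/[3]_q$. This is palindromic, but it is not a product of the polynomials $[d]_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Types $\tilde A_n$, $\tilde C_2$ and $\tilde G_2$ have the cubulation property by Theorems~\ref{thm:affineA} and~\ref{thm:rank3}. Types $\tilde E_n$ and $\tilde F_4$ contain $E_6$ or $F_4$, and so do not. Type $\tilde B_3$ is Lemma~\ref{lem:B3}.

There remain $\tilde B_n$ and $\tilde D_n$ for $n\geq4$, and $\tilde C_n$ for $n\geq3$. In the standard numbering, put $B=S\setminus\{s_0\}$ and $B'=S\setminus\{s_n\}$. Then $B\cap B'$ is of type $A_{n-1}$, which has $3$ as a degree. Each of $B$ and $B'$ is of type $B_n$, or of type $D_n$ with $n\geq4$, and these do not have $3$ as a degree. So Lemma~\ref{lem:gluing} applies.
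\end{proof}

\begin{rmk}\label{rmk:open}
Our results decide the cubulation property for all but one of the minimal nonspherical systems considered in~\cite{BMT}. After Theorems~\ref{thm:affine} and~\ref{thm:rank3}, only the fourteen compact hyperbolic simplex groups of ranks four and five are left. The five of rank five contain $F_4$ or $H_4$. For eight of the nine of rank four, Lemma~\ref{lem:gluing} applies with $K$ of type $A_2$ or $I_2(5)$. We have not decided the ninth, whose diagram is a cycle with labels $4,3,3,3$. We also have no criterion for cubulation which is valid in every Coxeter system.
\end{rmk}

\end{document}
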